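\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\br}[1]{\langle #1 \rangle}
\providecommand\ldb{\llbracket}
\providecommand\rdb{\rrbracket}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Direct factorizations of mixing shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We study the monoid of shifts of finite type under direct product. We first exhibit a mixing shift of finite type, given by a $4 \times 4$ matrix, with infinitely many direct prime factorizations. From it we obtain a strongly irreducible $\mathbb{Z}^d$-shift of finite type with the same property for every $d \ge 1$, which answers a question of Meyerovitch in the negative in every dimension. We then determine the cause of this behavior. For a mixing shift of finite type $Z$, we prove that there are infinitely many mixing shifts of finite type $Y$, no two of them shift equivalent, whose products $Y \times Z$ are all conjugate if and only if the matrix of $Z$ is nilpotent modulo some prime. Finally, we show that a mixing shift of finite type has only finitely many direct factors up to shift equivalence unless its matrix is nilpotent modulo some prime and has a nontrivial Jordan block with nonzero eigenvalue.
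\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The factorization theory of symbolic dynamical systems goes back to two papers of Lind~\cite{dL83,dL84} from the early 1980s. The conjugacy classes of shifts of finite type (SFTs) form a commutative monoid under direct product, and the atoms of this monoid are known as direct prime systems. Lind identified the entropies of mixing SFTs as the logarithms of the Perron numbers, and he proved that each Perron number has at least one, but only finitely many, factorizations into irreducible Perron numbers. Since entropy is additive, every mixing SFT is therefore a product of direct prime systems, and the lengths of its factorizations are bounded. In the terminology of Anderson, Anderson, and Zafrullah~\cite{AAZ90}, Perron numbers have the finite factorization property and mixing SFTs have the bounded factorization property.
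\smallskip

Later work concentrated on particular systems. Lind had shown that the full shift on a prime number of symbols is direct prime, and the fact that every direct factor of a full shift is shift equivalent to a full shift appears in the work of Kari on reversible cellular automata~\cite{jK96}. Meyerovitch~\cite{tM17} extended the subject to actions of countable groups and treated multidimensional full shifts, three-colored chessboards, and Dyck shifts. More recently, Kopra established direct primeness for the non-sofic beta-shifts~\cite{jK20} and for several other classes of half-synchronized subshifts~\cite{jK21}.
\smallskip

After recalling Lind's finiteness theorem, Meyerovitch asked whether every $\zz^d$-SFT has only finitely many direct prime factorizations \cite[Question~3.7]{tM17}.\footnote{We number the statements of~\cite{tM17} as in its arXiv version.} The most favorable case for a positive answer is that of a mixing SFT with $d=1$, where there are only finitely many possibilities for the length of a factorization and for the entropies and zeta functions of its factors.
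\smallskip

Our main goal is to show that the answer is negative even in this case. In Theorem~\ref{thm:main} we prove that the mixing SFT with matrix
\begin{equation}\label{eq:the matrix}
	\begin{pmatrix} 6&3&6&0\\ 3&6&0&6\\ 3&3&6&3\\ 3&3&3&6 \end{pmatrix}
\end{equation}
is the product of the full $3$-shift with each of infinitely many pairwise nonconjugate direct prime SFTs. In Theorem~\ref{thm:higher dimensions} we deduce that there are strongly irreducible counterexamples in every dimension. The underlying algebra is classical: the matrices $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ with $n \ge 1$ are similar over~$\qq$ but not over~$\zz$. Boyle and Handelman~\cite{BH93} studied how to realize prescribed algebraic data by primitive matrices up to shift equivalence, and Boyle and Schmieding~\cite{BS17} realized infinite families of algebraic invariants by finite group extensions of mixing SFTs. However, shift equivalence does not imply conjugacy, as Kim and Roush proved~\cite{KR99}, so the conjugacies between our products have to be constructed.
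\smallskip

We then ask which systems can take the place of the full $3$-shift, and we give a complete answer in Theorem~\ref{thm:characterization}. A mixing SFT has infinitely many complements in some mixing SFT, no two of them shift equivalent, precisely when its matrix is nilpotent modulo a prime. We end with a sufficient condition for a mixing SFT to have finitely many direct factors. Our finiteness results hold up to shift equivalence, and we make no claim about the number of conjugacy classes within one shift equivalence class.

\bigskip
\section{Preliminaries}
\label{sec:prelim}

Here we fix our conventions and state the known results that we need. Our references are~\cite{LM95} for symbolic dynamics and~\cite{GH06} for factorization theory.

\subsection{General Notation}

We write $\nn$ and $\nn_0$ for the positive and nonnegative integers, $\zz_p$ for the $p$-adic integers, and $\ldb a,b \rdb$ for the set of integers between $a$ and $b$, inclusive. Inequalities between polynomials are understood coefficientwise and those between matrices entrywise. For $f \in \qq[t]$, we obtain $|f|$ by replacing each coefficient of~$f$ by its absolute value. The word \emph{torsion} always refers to the underlying abelian group of a module.

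\subsection{Shifts of Finite Type}

A \emph{$\zz^d$-SFT} is a $\zz^d$-action that is topologically conjugate to the shift action on a nonempty set of configurations over a finite alphabet defined by finitely many forbidden patterns. We denote conjugacy by~$\cong$, and an \emph{SFT} is a $\zz$-SFT. A $\zz^d$-SFT is \emph{strongly irreducible} if there is a constant $r$ such that any two of its patterns whose domains are at distance at least $r$ occur together in one configuration.
\smallskip

For a square matrix $A$ over $\nn_0$, let $X_A$ be the edge shift of the graph with adjacency matrix~$A$. Every mixing SFT is conjugate to $X_A$ for some primitive matrix~$A$. Its entropy is $\log \lambda$, where $\lambda$ is the spectral radius of~$A$. Here $\lambda$ is a \emph{Perron number}, that is, a real algebraic integer with $\lambda \ge 1$ that exceeds the moduli of its other conjugates, and $\lambda = 1$ only if $X_A$ is a single point. We have $X_A \times X_B \cong X_{A \otimes B}$. In particular, if $\Sigma_n$ denotes the full shift on $n$ symbols, then $\Sigma_n \times X_A \cong X_{nA}$. By a theorem of Williams \cite[Theorem~7.2.7]{LM95},
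\begin{equation}\label{eq:Williams}
	X_{RS} \cong X_{SR}
\end{equation}
for all matrices $R$ and $S$ over $\nn_0$ for which both products are defined.

\subsection{Atoms and Factorizations}

We say that $Y$ is a \emph{direct factor} of $X$, with \emph{complement}~$Z$, if $X \cong Y \times Z$. Direct factors of $\zz^d$-SFTs are again $\zz^d$-SFTs \cite[Proposition~3.2]{tM17}, and direct factors of mixing systems are mixing. A system $X$ with more than one point is \emph{direct prime}, or an \emph{atom}, if $X \cong Y \times Z$ forces $Y$ or $Z$ to be a single point. A \emph{factorization} of $X$ is a finite multiset of conjugacy classes of atoms whose product is conjugate to~$X$. The next lemma is due to Lind~\cite{dL84}.

\begin{lemma}\label{lem:atoms}
	If $p$ is a prime number, then every mixing SFT of entropy $\log p$ is an atom.
\end{lemma}

\begin{proof}
	A decomposition as a product gives $p = \lambda\mu$ for Perron numbers $\lambda$ and $\mu$. If $\lambda$ had a conjugate $\lambda' \neq \lambda$, then $p/\lambda'$ would be a conjugate of $\mu$ of modulus larger than~$\mu$. Hence $\lambda$ and $\mu$ are rational integers, and one of them equals~$1$.
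\end{proof}

\subsection{Dimension Modules}

Set $\Lambda := \zz[x,x^{-1}]$. By a \emph{dimension module} we mean a finitely generated torsion-free $\Lambda$-module $M$ that is annihilated by a monic polynomial in $\zz[x]$. Its \emph{rank}, $\dim_\qq (\qq \otimes M)$, is finite, and so $M/cM$ is finite for every $c \in \nn$.

Let $X \cong X_A$ with $A$ primitive of size $n$. The dimension module $D(X)$ is the direct limit of copies of $\zz^n$ under~$A$, on which $x$ acts as~$A$. The eigenvalues of $x$ on $\cc \otimes D(X)$ are the nonzero eigenvalues of~$A$, with the same Jordan blocks. Moreover,
\[
	D(Y \times Z) \cong D(Y) \otimes_\zz D(Z),
\]
where $x$ acts diagonally. Two mixing SFTs are \emph{shift equivalent} if and only if their dimension modules are isomorphic \cite[Theorems~7.3.6 and~7.5.7]{LM95}, and conjugate SFTs are shift equivalent. Thus the \emph{Bowen--Franks group} $\coker(I-A) \cong D(X)/(1-x)D(X)$ is an invariant of shift equivalence.

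\begin{definition}
	Let $X \cong X_A$ with $A$ primitive. We call $X$ \emph{nilpotent modulo} a prime $p$ if $A$ is nilpotent modulo~$p$ or, equivalently, if $pD(X) = D(X)$. We call $X$ \emph{semisimple} if $x$ acts diagonalizably on $\cc \otimes D(X)$.
\end{definition}

\subsection{Block Matrices}

Fix an integer $q \ge 2$, and let $P$ be the $q \times q$ matrix with all entries equal to $1/q$. For $b,c \in \qq[t]$, we set
\[
	\br{b,c} := bP + c(I-P).
\]
The diagonal entries of $\br{b,c}$ are $(b+(q-1)c)/q$, its other entries are $(b-c)/q$, and its row sums equal~$b$. For matrices $U$ and $C$ of the same size, $\br{U,C}$ is the block matrix with blocks $\br{U_{ij},C_{ij}}$. For $q=2$, this is the usual description of an extension of an SFT by the group of order two. Since $P$ is idempotent,
\[
	\br{U,C}\br{U',C'} = \br{UU',CC'} \qquad \text{and} \qquad \br{I,I} = I.
\]
Also, $P$ is similar to $\diag(1,0,\dots,0)$ over $\zz[1/q]$. Hence, if $U$, $C$, and $\br{U,C}$ are square integer matrices, then
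\begin{equation}\label{eq:cokernel}
	\coker\big(I - \br{U,C}\big) \otimes \zz[1/q] \cong \big( \coker(I-U) \oplus \coker(I-C)^{q-1} \big) \otimes \zz[1/q].
\end{equation}

\bigskip
\section{The Finite Factorization Property}
\label{sec:FF}

In this section we answer Meyerovitch's question. The mechanism is easiest to see in a system that is not mixing.

\begin{example}\label{ex:reducible}
	For $k \in \nn_0$, set $T_k := \left(\begin{smallmatrix}1&2^k\\0&1\end{smallmatrix}\right)$. The system $X_{T_k}$ consists of two fixed points and $2^k$ orbits joining them, so these systems are pairwise nonconjugate. For $k \ge 1$, the matrices $R := \left(\begin{smallmatrix}2&2^k\\0&1\end{smallmatrix}\right)$ and $S := \diag(1,2)$ satisfy $RS = 2T_k$ and $SR = 2T_{k-1}$. Hence the products $\Sigma_2 \times X_{T_k}$ are all conjugate. \hfill $\blacksquare$
\end{example}

\subsection{A Mixing Counterexample}

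To obtain a mixing system, we use matrices $\br{U,C}$ in which $C$ is triangular, as in Example~\ref{ex:reducible}, while $U$ is primitive.

\begin{theorem}\label{thm:main}
	Let $X$ be the edge shift of the primitive matrix~\eqref{eq:the matrix}. There are mixing SFTs $Y_0, Y_1, \dots$ for which the following statements hold.
	\begin{enumerate}
		\item $X \cong \Sigma_3 \times Y_k$ for every $k \in \nn_0$.
		\smallskip

		\item $\Sigma_3$ and all the systems $Y_k$ are atoms.
		\smallskip

		\item No two of the systems $Y_k$ are shift equivalent.
	\end{enumerate}
	In particular, $X$ has infinitely many factorizations.
\end{theorem}

\begin{proof}
	Take $q=2$. For integers $b$ and $c$, the matrix $\br{b,c}$ has entries in $\nn_0$ exactly when $|c| \le b$ and $b \equiv c \pmod 2$. For $k \in \nn_0$, let $A_k$ be the block matrix indexed by $\ldb 0,k+1 \rdb$ whose nonzero blocks are as follows:
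	\[
		\begin{array}{c|ccccc}
			\text{position} & (0,0) & (0,1) & (i,0), \ i \in \ldb 1,k+1 \rdb & (i,i+1), \ i \in \ldb 1,k \rdb & (k+1,k+1) \\[2pt] \hline
			\text{block} & \br{3,1} & \br{2,2} & \br{2,0} & \br{3,3} & \br{3,1}
		\end{array}
	\]
	Then $3A_0$ is the matrix~\eqref{eq:the matrix}. Set $Y_k := X_{A_k}$.
	\smallskip

	(1) It suffices to prove that $X_{3A_k} \cong X_{3A_{k-1}}$ for every $k \in \nn$. Let $A'_k$ be the matrix obtained from $A_k$ by changing the block in position $(k,k+1)$ to $\br{3,1}$, and consider the block diagonal matrices
	\[
		S := \diag\big(I, \dots, I, \br{3,3}\big) \qquad \text{and} \qquad S' := \diag\big(I, \dots, I, \br{3,1}\big).
	\]
	Set $R := 3A_kS^{-1}$ and $R' := 3A'_k(S')^{-1}$. Both agree with $3A_k$ outside the last block column. The two nonzero blocks in that column, in rows $k$ and $k+1$, are $\br{3,3}$ and $\br{3,1}$ for~$R$, and $\br{3,3}$ and $\br{3,3}$ for~$R'$. Thus $R$ and $R'$ have entries in~$\nn_0$.

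	The products $SR$ and $S'R'$ both have the blocks $\br{3,3}$, $\br{9,3}$, and $\br{18,0}$ in positions $(k,k+1)$, $(k+1,k+1)$, and $(k+1,0)$, respectively, and both agree with $3A_k$ elsewhere. Hence $SR = S'R'$, and~\eqref{eq:Williams} gives
	\[
		X_{3A_k} = X_{RS} \cong X_{SR} = X_{S'R'} \cong X_{R'S'} = X_{3A'_k}.
	\]

	Now observe that the last two block rows of $A'_k$ are equal. Let $S''$ be $3A'_k$ with its last block row deleted, and let $R''$ be the block identity matrix indexed by $\ldb 0,k \rdb$ with its last block row repeated. Then $R''S'' = 3A'_k$. The product $S''R''$ is obtained from $S''$ by replacing its last two block columns by their sum, so $S''R'' = 3A_{k-1}$. Therefore $X_{3A'_k} \cong X_{3A_{k-1}}$.
	\smallskip

	(2) The first block column of $A_k$ is positive, and each block in a position $(i,i+1)$ is a positive multiple of the identity. Hence $A_k$ is irreducible with positive trace, and so it is primitive. As all its row sums equal~$5$, the entropy of $Y_k$ is $\log 5$. Lemma~\ref{lem:atoms} now applies to both $Y_k$ and~$\Sigma_3$.
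	\smallskip

	(3) Write $A_k = \br{U,C}$. The group $\coker(I-U)$ has generators $e_0, \dots, e_{k+1}$ and relations
	\[
		e_0 = 3e_0 + 2e_1, \qquad e_i = 2e_0 + 3e_{i+1} \ \text{ for } i \in \ldb 1,k \rdb, \qquad e_{k+1} = 2e_0 + 3e_{k+1}.
	\]
	These amount to $e_1 = \dots = e_{k+1}$ and $2(e_0+e_1) = 0$, so the group is $\zz \oplus \zz/2\zz$. The relations of $\coker(I-C)$ are $2e_1 = 0$ and $e_i = 3e_{i+1}$ for $i \in \ldb 1,k \rdb$, so this group is $\zz \oplus \zz/(2 \cdot 3^k)\zz$. By~\eqref{eq:cokernel}, the $3$-primary torsion subgroup of the Bowen--Franks group of $Y_k$ has order~$3^k$.
\end{proof}

\subsection{Higher Dimensions}

Let $e_1, \dots, e_d$ be the standard basis of $\zz^d$, and let $H$ be the subgroup generated by $e_2, \dots, e_d$. For a mixing edge shift $Y$, let $Y^{[d]}$ be the set of configurations on $\zz^d$ whose restriction to each line parallel to $e_1$ belongs to~$Y$. This is a $\zz^d$-SFT, and it is strongly irreducible because $Y$ is. The construction respects products and conjugacies. In addition, the $H$-fixed points of $Y^{[d]}$ form a copy of~$Y$, so $Y^{[d]}$ determines $Y$ up to conjugacy.

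\begin{theorem}\label{thm:higher dimensions}
	For every $d \in \nn$, there is a strongly irreducible $\zz^d$-SFT with infinitely many factorizations.
\end{theorem}

\begin{proof}
	In the notation of Theorem~\ref{thm:main}, we have $X^{[d]} \cong \Sigma_3^{[d]} \times Y_k^{[d]}$, and the systems $Y_k^{[d]}$ are pairwise nonconjugate. It remains to show that $Y^{[d]}$ is an atom whenever the mixing SFT $Y$ is an atom. If $Y^{[d]} \cong V \times W$, then passing to $H$-fixed points decomposes~$Y$, so one of $V$ and $W$ has exactly one $H$-fixed point. The following claim, whose proof is adapted from that of \cite[Theorem~3.10]{tM17}, therefore finishes the argument.
	\smallskip

	\noindent \textsc{Claim.} If $Y$ is a mixing SFT and $W$ is a direct factor of $Y^{[d]}$ with exactly one $H$-fixed point $w$, then $W = \{w\}$.
	\smallskip

	\noindent \textsc{Proof of Claim.} We use induction on $d$, the case $d=1$ being trivial. Let $d \ge 2$, and note that $w$ is also fixed by~$e_1$. Take $n \in \nn$ such that the number $m$ of points of $Y$ fixed by the $n$th power of the shift is positive, and let $W_n$ be the set of points of $W$ fixed by~$ne_1$. Under the action of $H$, the points of $Y^{[d]}$ fixed by $ne_1$ form a copy of $\Sigma_m^{[d-1]}$, of which $W_n$ is a direct factor.

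	Consequently, the points of $W_n$ fixed by $e_3, \dots, e_d$ form, under $e_2$, a direct factor $W'$ of $\Sigma_m$ with exactly one fixed point. Since $D(\Sigma_m)$ has rank one, so does $D(W')$. Thus a primitive matrix for $W'$ has a single nonzero eigenvalue, which equals its trace and so is~$1$. Hence $W'$ is a point, and the induction hypothesis gives $W_n = \{w\}$. Finally, the periodic points of $Y$ are dense, so the union of the sets $W_n$ is dense in~$W$.
\end{proof}

\bigskip
\section{Direct Factors with Infinitely Many Complements}
\label{sec:complements}

We now replace $\Sigma_3$ by an arbitrary mixing SFT that is nilpotent modulo a prime. The matrix of such a system need not be divisible by any prime, so we work with polynomial matrices, which give access to its powers.

\subsection{Polynomial Matrices}

A square matrix $A$ over $t\nn_0[t]$ determines a graph as follows. There is one vertex for each index. For each term $ct^n$ of $A_{ij}$ there are $c$ paths of length $n$ from $i$ to~$j$, each with its own interior vertices. We call these paths \emph{routes}, and we write $X_A$ for the edge shift of the graph. Eliminating the interior vertices shows that its Bowen--Franks group is $\coker(I-A(1))$. The next lemma is a special case of the positive equivalences of Kim, Roush, and Wagoner~\cite{KRW00}; see also~\cite{BW04}.

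\begin{lemma}\label{lem:moves}
	Let $A$ and $F$ be square matrices over $t\nn_0[t]$ with $F \le A$ and $F^2 = 0$. If $I-A'$ equals $(I+F)(I-A)$ or $(I-A)(I+F)$, then $A'$ is a matrix over $t\nn_0[t]$ and $X_{A'} \cong X_A$.
\end{lemma}

\begin{proof}
	In the first case, $A' = (A-F) + FA$. Mark a set of routes of $A$ counted by~$F$. Since $F^2 = 0$, a marked route is never followed by a marked route. The routes of $A'$ correspond to the unmarked routes of $A$ and to the concatenations of a marked route with a route that can follow it. Merging each marked route with its successor is then a shift-commuting bijection $X_A \to X_{A'}$, given by a local rule in both directions. In the second case, we merge each marked route with its predecessor.
\end{proof}

For a square matrix $B$ over $\nn_0$, let $A(tB)$ be the block matrix obtained from $A$ by replacing each entry $f(t)$ by $f(tB)$. A route of length $n$ of $A(tB)$ corresponds to a route of length $n$ of $A$ together with a path of length $n$ in the graph of~$B$. Hence
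\begin{equation}\label{eq:product}
	X_{A(tB)} \cong X_A \times X_B.
\end{equation}
Note that $A(tB)$ can be a matrix over $t\nn_0[t]$ even if some coefficients of $A$ are not integers. We will pass from one product to another through matrices of this kind.

\subsection{The Construction}

\begin{prop}\label{prop:construction}
	Let $Z$ be a mixing SFT that is nilpotent modulo a prime~$p$. Then there are direct prime mixing SFTs $Y_0, Y_1, \dots$, no two of them shift equivalent, such that the products $Y_k \times Z$ are all conjugate.
\end{prop}

\begin{proof}
	Write $Z \cong X_B$ with $B$ primitive. Fix an integer $q \ge 2$ prime to~$p$, which will be the size of the blocks $\br{b,c}$. Choose a power $u>1$ of $p$ with $u \equiv 1 \pmod{q^2}$, and then $\ell \in \nn$ with $B^\ell \equiv 0 \pmod u$. Set
	\[
		\Gamma := \Big\{ \sum_{j \ge 1} f_jt^j \in t\qq[t] : f_jB^j \text{ is an integer matrix for every } j \Big\}.
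	\]
	This is a $\zz[t]$-module that contains $t$ and $t^\ell/u$ and is closed under $f \mapsto |f|$. If a matrix $A$ has nonnegative entries in $\Gamma$, then $A(tB)$ is a matrix over $t\nn_0[t]$. Moreover,
	\begin{equation}\label{eq:domination}
		\text{if } b,c \in q\Gamma \text{ and } q|c| \le b, \text{ then } \br{b,c} \text{ has nonnegative entries in } \Gamma.
	\end{equation}

	We begin with a computation in which we ignore positivity. Let $E_{ij}$, for $i,j \in \ldb 0,3 \rdb$, be the $4 \times 4$ matrix units. We say that $C'$ is obtained from $C$ by a \emph{step} with \emph{multiplier} $c$ if $I-C'$ equals $(I+cE_{ij})(I-C)$ or $(I-C)(I+cE_{ij})$ for some distinct $i,j \in \ldb 1,3 \rdb$. For $\alpha,\beta \in \qq[t]$, put
	\[
		C(\alpha,\beta) := tI + \alpha E_{12} + \beta E_{13}.
	\]
	Direct multiplication gives
	\begin{align}
		(I+cE_{12})\big(I-C(\alpha,\beta)\big) &= I - C\big(\alpha - (1-t)c, \beta\big), \label{eq:reduce} \\
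		(I-cE_{23})\big(I-C(\alpha,\beta)\big)(I+cE_{23}) &= I - C(\alpha, \beta + c\alpha). \label{eq:shear}
	\end{align}
	Here~\eqref{eq:shear} consists of two steps, with intermediate matrix $C(\alpha,\beta+c\alpha) - (1-t)cE_{23}$. Exchanging the indices $2$ and $3$ gives the same identities with the roles of $\alpha$ and $\beta$ exchanged. As in the proof of Whitehead's lemma on elementary matrices, these identities allow us to multiply $\alpha$ by~$ut$. Starting from the pair $(\alpha,0)$, we obtain the following pairs in turn:
	\[
		\begin{array}{c|c|c}
			\text{identity} & c & \text{resulting pair} \\[2pt] \hline
			\eqref{eq:shear} & qt & (\alpha, \ qt\alpha) \\[2pt]
			\eqref{eq:shear} \text{ exchanged} & (u-1)t/q & (\alpha + (u-1)t^2\alpha, \ qt\alpha) \\[2pt]
			\eqref{eq:reduce} & (1-(u-1)t)\alpha & (ut\alpha, \ qt\alpha) \\[2pt]
			\eqref{eq:shear} & -qt^\ell/u & (ut\alpha, \ qt(1-t^\ell)\alpha) \\[2pt]
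			\eqref{eq:reduce} \text{ exchanged} & qt(1 + t + \dots + t^{\ell-1})\alpha & (ut\alpha, \ 0)
		\end{array}
	\]

	For $k \in \nn_0$, set $\alpha_k := qu^kt^{k+1}$ and $C_k := C(\alpha_k,0)$. The table gives a chain of steps from $C_k$ to~$C_{k+1}$. Consider the multipliers in this chain and the off-diagonal entries of its matrices. Each of them lies in $q\Gamma$ and has the form $f$ or $\alpha_kf$, where $f$ belongs to a finite set of polynomials that does not depend on~$k$. Hence there is $K \in \nn$, independent of~$k$, such that each of them has degree at most $k+K$ and, for every~$j$, has $j$th coefficient at most $Ku^j$ in absolute value.
	\smallskip

	We next construct matrices that dominate these chains. As there are infinitely many primes congruent to $1$ modulo $4q$, we can choose a multiple $h$ of $q$ such that $h \ge 3qKu$ and $4h+1$ is prime. For $n \in \nn$, set
	\[
		v_n := h(h+1)^{n-1}t^n, \qquad w_n := ht + \sum_{j=2}^n h^2(h+1)^{j-2}t^j,
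	\]
	and
	\[
		U_n := tI + \begin{pmatrix} ht&ht&ht&ht\\ v_n&w_n&w_n&w_n\\ v_n&w_n&w_n&w_n\\ v_n&w_n&w_n&w_n \end{pmatrix}.
	\]
	Since $v_{n+1} = (h+1)tv_n$ and $w_{n+1} = w_n + htv_n$, the matrix $V_n := v_n(E_{10}+E_{20}+E_{30})$ satisfies
	\begin{equation}\label{eq:unrolling}
		I - U_{n+1} = (I+V_n)(I-U_n).
	\end{equation}

	Call a polynomial $f$ \emph{$n$-small} if $f \in q\Gamma$ and $3q|f| \le w_n$. Call a $4 \times 4$ matrix $C$ \emph{$n$-admissible} if the entries of $C - tI$ are $n$-small and vanish on the diagonal, in row~$0$, and in column~$0$. For $j \in \ldb 1,n \rdb$, the $j$th coefficient of $w_n$ is at least $h^j$, and so it is at least $3qKu^j$. Therefore, if $n \ge k+K$, then the chain from $C_k$ to $C_{k+1}$ has $n$-small multipliers and $n$-admissible matrices. Also, $C_0$ is $n$-admissible for every $n \in \nn$.

	Suppose that $C$ is $n$-admissible. Then $\br{U_n,C} = tI + \br{U_n - tI, C - tI}$ has nonnegative entries in $\Gamma$ by~\eqref{eq:domination}. Thus $\br{U_n,C}(tB)$ defines an SFT, which we denote by $X(n,C)$.
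	\smallskip

	\noindent \textsc{Claim.} Let $C$ be $n$-admissible. Then $X(n,C) \cong X(n+1,C)$. If an $n$-admissible matrix $C'$ is obtained from $C$ by a step with $n$-small multiplier, then $X(n,C) \cong X(n,C')$.
	\smallskip

	\noindent \textsc{Proof of Claim.} We apply Lemma~\ref{lem:moves} after substituting $tB$ for~$t$, which preserves sums, products, and inequalities. The matrix $F := \br{V_n,0}$ has entries in $\Gamma$ and satisfies $0 \le F \le \br{U_n,C}$ and $F^2=0$. By~\eqref{eq:unrolling}, we have $(I+F)(I-\br{U_n,C}) = I - \br{U_{n+1},C}$, which proves the first assertion.

	For the second, suppose that $I-C' = (I+cE_{ij})(I-C)$; multiplication on the right is handled in the same way. Set $b := q|c|$, and let
	\[
		F := \br{bE_{ij}, cE_{ij}} \qquad \text{and} \qquad F' := \br{bE_{ij},0}.
	\]
	Both matrices have square zero, and both have nonnegative entries in $\Gamma$ by~\eqref{eq:domination}. Since $c$, $C_{ij}$, and $C'_{ij}$ are $n$-small, the polynomial $w_n - b$ is at least $\frac23 w_n$, which in turn is at least $q|C_{ij}-c|$ and at least $q|C'_{ij}|$. Using~\eqref{eq:domination} again, we see that $F \le \br{U_n,C}$ and $F' \le \br{U_n,C'}$. Finally,
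	\[
		(I+F)\big(I-\br{U_n,C}\big) = \big\langle (I+bE_{ij})(I-U_n), \, I-C' \big\rangle = (I+F')\big(I-\br{U_n,C'}\big).
	\]
	Hence $X(n,C)$ and $X(n,C')$ are conjugate to the same SFT, and the claim follows.
	\smallskip

	For $k \in \nn_0$, set $n := k+K$ and $A_k := \br{U_n,C_k}$. Since $h$ and the coefficient of $\alpha_k$ are integers divisible by~$q$, the entries of $A_k$ lie in $t\nn_0[t]$. Let $Y_k := X_{A_k}$. All entries in block row $0$ and block column $0$ of $A_k$ are nonzero, and its graph has a loop of length one, so $Y_k$ is mixing. By~\eqref{eq:product} and the claim,
	\[
		Y_k \times Z \cong X(n,C_k) \cong X(n,C_0) \cong X(1,C_0),
	\]
	and the last system does not depend on~$k$. The matrix $\br{U_1,C_0}$ is $t$ times a matrix over $\nn_0$ with all row sums equal to $4h+1$. Comparing entropies, we find that $Y_k$ has entropy $\log(4h+1)$. Thus $Y_k$ is an atom by Lemma~\ref{lem:atoms}.

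	By~\eqref{eq:unrolling}, the group $\coker(I-U_n(1))$ does not depend on $n$, while
	\[
		\coker(I-C_k(1)) \cong \zz^3 \oplus \zz/qu^k\zz.
	\]
	It follows from~\eqref{eq:cokernel} that the order of the $p$-primary torsion subgroup of the Bowen--Franks group of $Y_k$ is a constant times $u^{k(q-1)}$. Hence no two of the systems $Y_k$ are shift equivalent.
\end{proof}

\bigskip
\section{Finiteness up to Shift Equivalence}
\label{sec:finiteness}

In this last section we prove the converse of Proposition~\ref{prop:construction}. The systems constructed there are distinguished by torsion in quotients of their dimension modules. We show that every infinite family of direct factors must involve unbounded torsion of this kind, and that only a complement that is nilpotent modulo a prime can hide it.

\subsection{Torsion and Jordan Blocks}

We use the Jordan--Zassenhaus theorem \cite[Theorem~26.4]{iR75} in the following form. If $g \in \zz[x]$ is monic and squarefree and $n \in \nn$, then there are only finitely many isomorphism classes of $\zz[x]/(g)$-modules that are free of rank at most $n$ over~$\zz$. A dimension module is obtained by inverting $x$ on the $\zz[x]$-submodule spanned by a finite generating set. Hence there are also only finitely many dimension modules of rank at most $n$ that are annihilated by~$g$, up to isomorphism.

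\begin{lemma}\label{lem:bounded torsion}
	Let $g \in \zz[x]$ be monic and squarefree with $g(0) \neq 0$, and let $n,e \in \nn$. Up to isomorphism, there are only finitely many dimension modules $M$ of rank at most $n$ such that $g^nM = 0$ and $e$ annihilates the torsion subgroup of $M/g^iM$ for every $i \in \ldb 1,n \rdb$.
\end{lemma}

\begin{proof}
	Let $H$ be a dimension module of rank at most $n$ with $gH = 0$. Choose nonzero elements $h_s \in H$ and monic irreducible divisors $f_s$ of $g$ such that $f_sh_s = 0$ and $\qq \otimes H = \bigoplus_s \qq[x]h_s$. The elements $(g/f_s)^nh_s$ also generate $\qq \otimes H$ over $\qq[x]$, so
	\[
		c_0H \subseteq \sum_s \Lambda (g/f_s)^nh_s
	\]
	for some $c_0 \in \nn$. As there are finitely many modules $H$ up to isomorphism, we can make these choices so that $c_0$ depends only on $g$ and~$n$.

	Now let $M$ be as in the statement. For $i \in \nn_0$, let $M_i$ be the kernel of $g^i$ on~$M$. For $i \in \ldb 1,n \rdb$, set
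	\[
		G_i := M_i/(M_{i-1} + gM_{i+1}).
	\]
	This module is annihilated by $g$, and its rank is the number of Jordan blocks of size $i$ of $x$ on $\cc \otimes M$. Suppose that $v \in M_i$ represents a torsion element of~$G_i$. Then $g^{i-1}v$ represents a torsion element of $M/g^iM$, so $eg^{i-1}v = g^iv'$ for some $v' \in M$. Here $v' \in M_{i+1}$ and $ev - gv' \in M_{i-1}$. Thus $e$ annihilates the torsion subgroup of~$G_i$.

	Apply the first paragraph to the quotient of $G_i$ by its torsion subgroup, obtaining elements $h_{i,s}$ and polynomials~$f_{i,s}$. Let $v_{i,s}$ be $(g/f_{i,s})^n$ times a lift of $h_{i,s}$ to~$M_i$, so that $f_{i,s}^iv_{i,s} = 0$. Let $M'$ be the submodule generated by all the elements $v_{i,s}$, and set $c := ec_0$. Then
	\begin{equation}\label{eq:filtration}
		cM_i \subseteq M' + M_{i-1} + gM_{i+1}
	\end{equation}
	for every $i \in \nn$, the case $i>n$ being trivial. For $j \in \zz$, let $W_j$ be the sum of the submodules $g^aM_i$ with $a,i \in \nn_0$ and $2a-i \ge j$. By~\eqref{eq:filtration}, we have $cW_j \subseteq M' + W_{j+1}$. Moreover, $W_{-n} = M$, while $W_n = 0$ because $2a - i \ge n$ forces $a \ge n$ or $a \ge i$. Therefore $c^{2n}M \subseteq M'$.

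	The module $M'$ is a quotient of $\bigoplus_{i,s} \Lambda/(f_{i,s}^i)$. This direct sum is torsion-free, and its rank is $\sum_i i \rank G_i = \rank M = \rank M'$. Hence it is isomorphic to $M'$, which leaves finitely many possibilities for~$M'$. Finally, $M$ is isomorphic to $c^{2n}M$, which is one of the finitely many submodules between $c^{2n}M'$ and~$M'$.
\end{proof}

For a dimension module $M$ and a prime $p$, set $\widehat M_p := \varprojlim M/p^jM$. As $M$ is torsion-free, lifts of a basis of $M/pM$ form a basis of $M/p^jM$ over $\zz/p^j\zz$ for every~$j$. Thus $\widehat M_p$ is a free $\zz_p$-module of finite rank on which $x$ acts invertibly, and it is zero only if $pM = M$. For the same reason, completion commutes with tensor products.

\begin{lemma}\label{lem:completion}
	Let $M$ be a dimension module and let $f \in \zz[x]$. Then the torsion subgroup of $M/fM$ is finite, and for each prime $p$ its $p$-primary part is isomorphic to the torsion subgroup of $\widehat M_p/f\widehat M_p$.
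\end{lemma}

\begin{proof}
	Let $T$ be the torsion subgroup of $Q := M/fM$. Since $\Lambda$ is Noetherian, some $c \in \nn$ annihilates~$T$, and then $T$ embeds in the finite group $Q/cQ$. As $Q/T$ is torsion-free, its reduction modulo $p^j$ is free over $\zz/p^j\zz$, of a rank $r$ that does not depend on~$j$, and
	\[
		Q/p^jQ \cong T/p^jT \oplus (\zz/p^j\zz)^r.
	\]
	The left-hand side is also the reduction modulo $p^j$ of the finitely generated $\zz_p$-module $\widehat M_p/f\widehat M_p$. The conclusion follows by taking $j$ large.
\end{proof}

For a square matrix $S$ over a field of characteristic zero, let $\iota(S)$ be the sum of $(m^3-m)/6$ over the sizes $m$ of its Jordan blocks in an algebraic closure. This is the Dynkin index of the corresponding representation of $\mathfrak{sl}_2$, and we need two of its standard properties.

\begin{lemma}\label{lem:index}
	Let $S$ and $T$ be invertible matrices of sizes $a$ and $b$ over a field of characteristic zero.
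	\begin{enumerate}
		\item If $g \in \zz[x]$ is monic and squarefree and $g(S)^n = 0$, then $\iota(S) = \sum_{i=1}^n i \rank g(S)^i$.
		\smallskip

		\item $\iota(S \otimes T) = b\,\iota(S) + a\,\iota(T)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	We may assume that $S$ and $T$ are single Jordan blocks. Then $g(S)^i$ has rank $\max\{a-i,0\}$, and (1) follows from the identity $\sum_{i=1}^a i(a-i) = (a^3-a)/6$.

	By the Clebsch--Gordan rule \cite[Theorem~4.3.17]{HJ91}, the Jordan blocks of $S \otimes T$ have sizes $a+b+1-2i$ for $i \in \ldb 1, \min\{a,b\} \rdb$. The elements of $\Omega_m := \{m-1, m-3, \dots, 1-m\}$ have sum zero, and their squares have sum $(m^3-m)/3$. The sums $y+z$ with $(y,z) \in \Omega_a \times \Omega_b$, counted with multiplicity, make up the sets $\Omega_{a+b+1-2i}$. Adding their squares gives~(2).
\end{proof}

\subsection{The Characterization}

\begin{theorem}\label{thm:finiteness}
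	Let $X$ be a mixing SFT. Consider the pairs $(Y,Z)$ of mixing SFTs such that $Y \times Z$ is shift equivalent to~$X$ and at least one of the following conditions holds.
	\begin{enumerate}
		\item $Y$ is semisimple.
		\smallskip

		\item $Z$ is not nilpotent modulo any prime.
	\end{enumerate}
	Then the systems $Y$ in these pairs lie in finitely many shift equivalence classes.
\end{theorem}

\begin{proof}
	Set $L := D(X)$ and $n := \rank L$, and let $\log\lambda$ be the entropy of~$X$. For a pair $(Y,Z)$ as above, the modules $M := D(Y)$ and $N := D(Z)$ satisfy $M \otimes N \cong L$. The characteristic polynomials of $x$ on $L$, $M$, and $N$ are monic integer polynomials of degree at most $n$ whose roots are nonzero and have modulus at most~$\lambda$. There are finitely many such polynomials. Let $g$ be the product of their distinct monic irreducible factors, so that $g^n$ annihilates $L$, $M$, and~$N$.

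	By Lemma~\ref{lem:bounded torsion}, it suffices to bound the exponents of the torsion subgroups of the modules $M/g^iM$ for $i \in \ldb 1,n \rdb$. Under condition~(1) we have $gM=0$, so these subgroups are trivial.

	Suppose, toward a contradiction, that the exponents are unbounded under condition~(2). Then there are an index $i_0 \in \ldb 1,n \rdb$, a sequence of pairs satisfying~(2) with modules $(M_k,N_k)$, and powers $r_k$ of primes $p_k$ such that $r_k \to \infty$ and $M_k/g^{i_0}M_k$ has an element of order~$r_k$. Let $S_k$ and $T_k$ be invertible matrices over $\zz_{p_k}$ that represent $x$ on the $p_k$-adic completions of $M_k$ and~$N_k$. Then $S_k \otimes T_k$ represents $x$ on the $p_k$-adic completion of~$L$. After passing to a subsequence, we may assume that the sizes $a$ and $b$ of $S_k$ and $T_k$, as well as the ranks of
	\begin{equation}\label{eq:three matrices}
		g(S_k)^i, \qquad g(T_k)^i, \qquad \text{and} \qquad g(S_k \otimes T_k)^i
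	\end{equation}
	for $i \in \ldb 1,n \rdb$, do not depend on~$k$. Condition~(2) ensures that $b \ge 1$.

	Since $r_k \to \infty$, the ideal of $\mathcal{O} := \prod_k \zz_{p_k}$ generated by $(r_k)_k$ contains no nonzero integer, and so it lies in a prime ideal with the same property. This yields a ring homomorphism $\varphi$ from $\mathcal{O}$ to a field of characteristic zero with $\varphi((r_k)_k) = 0$. Let $S$ and $T$ be the images under $\varphi$ of $(S_k)_k$ and $(T_k)_k$. They are invertible, and $g^n$ annihilates $S$, $T$, and $S \otimes T$.

	To compare ranks, put each matrix in~\eqref{eq:three matrices} in Smith normal form over $\zz_{p_k}$. As $k$ varies, the changes of basis form invertible matrices over~$\mathcal{O}$. Hence the rank after applying $\varphi$ is the number of diagonal positions whose sequence of entries has nonzero image. In particular, no rank increases.

	By Lemma~\ref{lem:completion}, the last nonzero diagonal entry for $g(S_k)^{i_0}$ is divisible by $r_k$, so this rank strictly decreases. By the same lemma, the nonzero diagonal entries for $g(S_k \otimes T_k)^i$ divide the order of the torsion subgroup of $L/g^iL$. That order is a positive integer independent of~$k$, so these ranks do not change. Lemma~\ref{lem:index} now gives
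	\[
		\iota(S_k \otimes T_k) = \iota(S \otimes T) = b\,\iota(S) + a\,\iota(T) < b\,\iota(S_k) + a\,\iota(T_k) = \iota(S_k \otimes T_k),
	\]
	which is the desired contradiction.
\end{proof}

We can now say exactly which systems can play the role of $\Sigma_3$ in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:characterization}
	For a mixing SFT $Z$, the following conditions are equivalent.
	\begin{enumerate}
		\item[(a)] $Z$ is nilpotent modulo some prime.
		\smallskip

		\item[(b)] There are infinitely many direct prime mixing SFTs $Y$, no two of them shift equivalent, whose products $Y \times Z$ are all conjugate.
		\smallskip

		\item[(c)] There are infinitely many mixing SFTs $Y$, no two of them shift equivalent, whose products $Y \times Z$ are all shift equivalent.
	\end{enumerate}
\end{theorem}

\begin{proof}
	(a) $\Rightarrow$ (b): This is Proposition~\ref{prop:construction}.
	\smallskip

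	(b) $\Rightarrow$ (c): Conjugate SFTs are shift equivalent.
	\smallskip

	(c) $\Rightarrow$ (a): If (a) failed, then Theorem~\ref{thm:finiteness}, applied to one of the products, would place the systems $Y$ in finitely many shift equivalence classes.
\end{proof}

The matrix~\eqref{eq:the matrix} is nilpotent modulo $3$ and has a Jordan block of size two with eigenvalue~$3$. Both features are needed for the conclusion of Theorem~\ref{thm:main}.

\begin{cor}
	Let $X$ be a mixing SFT that is semisimple or is not nilpotent modulo any prime. Then $X$ has only finitely many direct factors up to shift equivalence. In particular, this holds if the entropy of $X$ is the logarithm of an algebraic unit.
\end{cor}

\begin{proof}
	Let $X \cong Y \times Z$. If $X$ is semisimple, then so is $Y$ by part~(2) of Lemma~\ref{lem:index}. If $Z$ is nilpotent modulo a prime, then so is~$X$. Hence every such pair $(Y,Z)$ is covered by Theorem~\ref{thm:finiteness}. For the last assertion, note that if an integer matrix is nilpotent modulo~$p$, then the minimal polynomial of each of its eigenvalues has constant term divisible by~$p$.
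\end{proof}

We close with one system on each side of Theorem~\ref{thm:characterization}.

\begin{example}
	The matrix $B := \left(\begin{smallmatrix}2&1\\2&2\end{smallmatrix}\right)$ is nilpotent modulo~$2$, so $X_B$ has infinitely many pairwise nonconjugate complements in some mixing SFT. No full shift $\Sigma_n$ with $n \ge 2$ is a direct factor of $X_B$, because $(2+\sqrt2)/n$ is not an algebraic integer. On the other hand, the matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ of the golden mean shift is invertible modulo every prime. Hence the complements of the golden mean shift in any given mixing SFT lie in finitely many shift equivalence classes. \hfill $\blacksquare$
\end{example}

\bigskip
\begin{thebibliography}{99}

\bibitem{AAZ90} D.~D. Anderson, D.~F. Anderson, and M. Zafrullah, \emph{Factorization in integral domains}, J. Pure Appl. Algebra \textbf{69} (1990) 1--19.

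\bibitem{BH93} M. Boyle and D. Handelman, \emph{Algebraic shift equivalence and primitive matrices}, Trans. Amer. Math. Soc. \textbf{336} (1993) 121--149.

\bibitem{BS17} M. Boyle and S. Schmieding, \emph{Finite group extensions of shifts of finite type: K-theory, Parry and Liv\v{s}ic}, Ergodic Theory Dynam. Systems \textbf{37} (2017) 1026--1059.

\bibitem{BW04} M. Boyle and J.~B. Wagoner, \emph{Positive algebraic K-theory and shifts of finite type}, in: Modern Dynamical Systems and Applications, Cambridge University Press, 2004, pp.~45--66.

\bibitem{GH06} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations: Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{HJ91} R.~A. Horn and C.~R. Johnson, \emph{Topics in Matrix Analysis}, Cambridge University Press, 1991.

\bibitem{jK96} J. Kari, \emph{Representation of reversible cellular automata with block permutations}, Math. Systems Theory \textbf{29} (1996) 47--61.

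\bibitem{KR99} K.~H. Kim and F.~W. Roush, \emph{The Williams conjecture is false for irreducible subshifts}, Ann. of Math. \textbf{149} (1999) 545--558.

\bibitem{KRW00} K.~H. Kim, F.~W. Roush, and J.~B. Wagoner, \emph{Characterization of inert actions on periodic points I}, Forum Math. \textbf{12} (2000) 565--602.

\bibitem{jK20} J. Kopra, \emph{Dynamics of cellular automata on beta-shifts and direct topological factorizations}, arXiv:2001.09699.

\bibitem{jK21} J. Kopra, \emph{Direct prime subshifts and canonical covers}, arXiv:2105.02529.

\bibitem{dL83} D. Lind, \emph{Entropies and factorizations of topological Markov shifts}, Bull. Amer. Math. Soc. \textbf{9} (1983) 219--222.

\bibitem{dL84} D. Lind, \emph{The entropies of topological Markov shifts and a related class of algebraic integers}, Ergodic Theory Dynam. Systems \textbf{4} (1984) 283--300.

\bibitem{LM95} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

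\bibitem{tM17} T. Meyerovitch, \emph{Direct topological factorization for topological flows}, Ergodic Theory Dynam. Systems \textbf{37} (2017) 837--858; arXiv:1407.8343.

\bibitem{iR75} I. Reiner, \emph{Maximal Orders}, Academic Press, 1975.

\end{thebibliography}

\end{document}
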